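# Harada's conjecture on character degrees and class sizes holds for solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada conjectured that the product of the irreducible character degrees of a finite group divides the product of its conjugacy class sizes. We prove this for all finite solvable groups. More generally, if $G$ is $p$-solvable, the quotient of the two products is $p$-integral, and it is divisible by $p$ exactly when $p$ divides $|G'|$.

## 1. Introduction

For a finite group $G$ put
$$h(G)=\frac{\prod_{K\in \mathrm{Cl}(G)}|K|}{\prod_{\chi\in \mathrm{Irr}(G)}\chi(1)}.$$
Harada [Ha, Conjecture II] conjectured that $h(G)$ is an integer. The main known cases are:

* the simple groups in the Atlas (Chigira, see [Ha]);
* symmetric and alternating groups (Hida [Hi]);
* groups whose Sylow subgroups are all abelian (Kiyota [Ki]);
* $\mathrm{GL}_n(q)$ and $\mathrm{GU}_n(q)$ (Sugimoto [Su] for large $q$, Hida and Sugimoto [HS] in general);
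* nilpotent groups, in the recent preprint [CP].

Abe [Ab] reformulated the conjecture in terms of Gram determinants. The solvable case is recorded as open in [Na, Conjecture 8.5] and [HS]. We settle it.

**Theorem A.** *Let $p$ be a prime and $G$ a finite $p$-solvable group. The $p$-adic valuation of $h(G)$ is nonnegative. It is zero if and only if $p\nmid |G'|$.*

**Corollary B.** *If $G$ is solvable, then $h(G)$ is an integer with the same prime divisors as $|G'|$. For an arbitrary finite group $G$, every prime in the denominator of $h(G)$ divides the order of a nonabelian composition factor.*

We do not settle the conjecture for all finite groups, nor Chigira's stronger conjecture that $|G'|$ divides $h(G)$. Classification results on simple groups are used only in Section 6, and are not needed for solvable $G$.

### Outline

The nilpotent case is proved in [CP] by using commuting pairs to bound the product of the class sizes, and then applying $\sum\chi(1)^2=|G|$. An inequality suffices there because, for a $p$-group, both products are powers of $p$. These two ingredients also underlie our Section 4. In general, however, the size of $h(G)$ says nothing about its $p$-part.

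Let $\nu$ be the $p$-adic valuation, and let $d(\chi)=\nu(|G|/\chi(1))$ be the defect of $\chi$. We write $\sum_{x/G}$ for a sum over representatives of $G$-orbits. Then
$$\nu(h(G))=\sum_{\chi}d(\chi)-\sum_{x/G}\nu|C_G(x)|.$$
From now on, **$q$ is the least prime different from $p$**. We construct numbers $\hat\sigma(G)$ and $L(G)$ and prove, for $p$-solvable $G$,
$$\hat\sigma(G)\ \ge\ \sum_{x/G}\nu|C_G(x)|-\frac{L(G)}{2q},\tag{A}$$
$$\sum_\chi d(\chi)\ \ge\ \hat\sigma(G)+\frac{L(G)}{2q}.\tag{B}$$
Inequality (A) is an entropy estimate in the centralizers of $p'$-elements. Inequality (B) uses the Glauberman correspondence, an average over $\mathrm{SL}_2(\mathbb Z/n)$, and a bound for linear groups.

### Conventions

Groups are finite and logarithms have base $p$. The letters $s,t$ denote $p'$-elements and $u,v$ denote $p$-elements, including in summations. The $p$-part and $p'$-part of $x$ are $x_p$ and $x_{p'}$.

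We use standard coprime action freely. In particular, let $N\trianglelefteq X$ be a $p$-group. Then the $p'$-classes of $X$ and $X/N$ correspond bijectively, $C_{X/N}(sN)=C_X(s)N/N$, and inflation is an isomorphism on the $p'$-parts of $H^2(-,\mathbb C^\times)$. The same holds with $p$ and $p'$ interchanged.

If $s$ acts on a $p$-solvable group $Y$, choose an $s$-invariant normal series whose factors are $p$-groups or $p'$-groups, and put
$$\ell_Y(s)=\sum_{p\text{-factors }V}\log|V:C_V(s)|.$$
By Schreier refinement and coprime action, this is independent of the series. For $s$-invariant $N\trianglelefteq Y$ and $H\le Y$ we have $\ell_Y=\ell_N+\ell_{Y/N}$ and $\ell_H\le \ell_Y$. The following is proved in Section 6, independently of the other sections.

**Proposition C.** *If $X$ is $p$-solvable, $O_{p'}(X)=1$ and $N=O_p(X)$, then $\ell_X(s)\le q\,\ell_N(s)$ for every $p'$-element $s\in X$.*

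## 2. Twisted groups

A *twisted group* is a group $X$ with a class $\alpha\in H^2(X,\mathbb C^\times)$, called its *twist*. Subgroups carry the restricted twist, and ordinary groups carry the trivial one. Let $\mathbb C_\alpha X=\bigoplus_x\mathbb Ce_x$ be the twisted group algebra. We choose the $e_x$ to generate a finite central extension $\tilde X$ of $X$. We write $\mathrm{Irr}(X)$ for the irreducible characters of $\mathbb C_\alpha X$, and $d(\chi)=\nu(|X|/\chi(1))$.

For commuting $x,y$, define $\omega_x(y)$ by $e_ye_xe_y^{-1}=\omega_x(y)e_x$. Then $\omega_x$ is an ordinary linear character of $C_X(x)$, of order dividing the order of $x$. On abelian subgroups $\omega$ is an alternating bicharacter. Call $x$ *regular* if $\omega_x=1$. The number of regular classes is $|\mathrm{Irr}(X)|$.

We recall Clifford theory. Let $N\trianglelefteq X$, and let $\theta\in\mathrm{Irr}(N)$ have stabilizer $I_\theta$ and central idempotent $f_\theta$. Then
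$$f_\theta\mathbb C_\alpha I_\theta=f_\theta\mathbb C_\alpha N\otimes B_\theta,$$
where $B_\theta$, the centralizer of the first factor, is a twisted group algebra of $I_\theta/N$. Denote this twisted group by $X[\theta]$ and its commutator characters by $\omega^\theta_a$. There is a bijection
$$\mathrm{Irr}(X)\longleftrightarrow\bigsqcup_{\theta/X}\mathrm{Irr}(X[\theta]),\qquad \chi\leftrightarrow(\theta,\xi),\qquad d(\chi)=d(\theta)+d(\xi).\tag{2.1}$$
Write $f_\theta e_x=\rho(x)\otimes e'_{xN}$ with $e'_N=1$. Then $\rho$ is a projective representation of $I_\theta$ of degree $\theta(1)$. Taking determinants gives:

**(2.2)** The inflation to $I_\theta$ of the twist of $X[\theta]$ differs from $\alpha$ by a class of order dividing $\theta(1)$, and hence dividing $|N|$.

The first lemma is an integral version, for cosets, of Brauer's permutation lemma.

**Lemma 2.1.** *Let $N\trianglelefteq X$, $a\in X/N$, $C=C_{X/N}(a)$ and $R=\overline{\mathbb Z}[1/|N|]$, where $\overline{\mathbb Z}$ is the ring of algebraic integers.*

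*(a) There is an isomorphism of $RC$-modules*
$$\bigoplus_x \mathrm{Ind}_{C_X(x)N/N}^{C}\,\omega_x\ \cong\ \bigoplus_\theta \mathrm{Ind}_{C_{X[\theta]}(a)}^{C}\,\omega_a^\theta .$$
*Here $x\in a$ runs over representatives of those $X$-classes meeting $a$ for which $\omega_x$ is trivial on $C_N(x)$, and $\theta$ runs over the $C$-orbits of $a$-invariant members of $\mathrm{Irr}(N)$.*

*(b) The regular classes $x^X$ above the class of $a$ are equinumerous with the pairs $(\theta,b)$, where $\theta\in \mathrm{Irr}(N)/X$ and $b$ represents a regular class of $X[\theta]$ contained in the class of $a$. The ratio*
$$\prod_x|C_X(x)|\Big/\prod_{(\theta,b)}|C_{X[\theta]}(b)|$$
*involves only primes dividing $|N|$.*

*Proof.* Make the $e_x$ orthonormal. Let $\mathcal H$ be the space of elements supported on the coset $a$ that commute with $\mathbb C_\alpha N$. The group $C$ acts on $\mathcal H$ by conjugation. The nonzero twisted $N$-class sums, normalized, form an orthonormal basis of $\mathcal H$. Their $R$-span is the left side of (a).

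There is also an orthogonal decomposition $\mathcal H=\bigoplus_\theta f_\theta\mathcal H$. The summand $f_\theta\mathcal H$ vanishes unless $a$ fixes $\theta$, and is then the line $\mathbb Ce'_a\subseteq B_\theta$. If $\hat\theta$ extends $\theta$ to $\langle N,a\rangle$, this line is spanned by
$$|N|^{-1/2}\sum_{x\in a}\overline{\hat\theta(e_x)}\,e_x ,$$
which is a multiple of the $a$-component of $f_{\hat\theta}$. This vector has norm one by [Is, Lemma 8.14]. These vectors are permuted by $C$ up to roots of unity, and their $R$-span is the right side of (a). The transition matrix between the two bases is unitary with entries in $R$, so it is invertible over $R$. This proves (a).

In either basis, the nonzero orbit sums form an orthogonal $R$-basis of the $C$-fixed submodule. They are indexed by the two sets in (b). The two Gram determinants are the products of the orbit lengths, and their ratio is a rational unit of $R$. This proves (b). ∎

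**Lemma 2.2.** *Let $P$ be a $p$-group, and let $\chi$ be an ordinary character of $P\rtimes\langle s\rangle$ that is irreducible on $P$. Then $\chi(1)^2\le|P:C_P(s)|\,|\chi(s)|^2$.*

*Proof.* We use induction on $|P|$ and may assume that $\chi_P$ is faithful. Then $Z=Z(P)$ is cyclic and centralized by $s$.

Suppose $P$ has an $s$-invariant abelian normal subgroup $A>Z$, and choose $A$ minimal. Then $A/Z$ is central in $P/Z$ and irreducible under $s$. With $T=C_P(A)$, commutation identifies $P/T$ with the dual of $A/Z$. Put $m=|A/Z|$. By coprime action, $\chi_A$ has an $s$-invariant linear constituent. Its stabilizer is $T\langle s\rangle$. The Clifford correspondent $\xi$ of $\chi$ satisfies
$$\chi(1)=m\,\xi(1),\qquad \chi(s)=|C_{P/T}(s)|\,\xi(s).$$
If $s$ centralizes $A/Z$, apply induction to $T$. Otherwise $\chi(s)=\xi(s)$, and $[A,s]\le\ker\xi$ has order $m$. The centralizer of $s$ in $T/[A,s]$ then has index $|P:C_P(s)|/m^2$, and induction for $T/[A,s]$ gives the claim.

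If no such $A$ exists, $P$ has class at most two, since for class $c\ge3$ we could take $\gamma_{c-1}(P)Z$. A transversal for $Z$ then maps to a basis of the full matrix algebra, so $\chi(1)^2=|P:Z|$. The trace of conjugation by $s$ on this algebra is $|\chi(s)|^2=|C_P(s):Z|$, so equality holds. ∎

**Lemma 2.3.** *Let $N$ be a normal $p$-subgroup of a twisted group $X$. Let $s\in X$, $Y=C_X(s)$ and $M=C_N(s)$. There is a $Y$-equivariant bijection $\theta\mapsto\theta^*$ from the $s$-invariant members of $\mathrm{Irr}(N)$ to $\mathrm{Irr}(M)$ such that:*

*(a) under the natural identification of $Y[\theta^*]$ with $C_{X[\theta]}(sN)$, the twists have the same $p$-part, and $\omega_s$ induces $\omega^\theta_{sN}$;*

*(b) $d(\theta)-d(\theta^*)\ge\frac12\ell_N(s)$.*

*Proof.* Let $N_1$ be the Sylow $p$-subgroup of the preimage of $N$ in $\tilde X$. Use the Glauberman correspondence for the action of $\langle s\rangle$ on $N_1$ [Is, Theorems 13.1 and 13.6]. It is $Y$-equivariant and respects the character of the scalar subgroup. The canonical extension $\hat\theta$ to $N_1\rtimes\langle s\rangle$ satisfies
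$$\hat\theta(sc)=\pm\theta^*(c)\qquad(c\in C_{N_1}(s)),$$
with a fixed sign. Lemma 2.2 gives $\theta(1)^2\le|N:M|\,\theta^*(1)^2$, which is (b).

The assertion about $\omega_s$ follows from (2.2). To compare twists, let $D$ be a Sylow $p$-subgroup of $Y\cap I_\theta$. Let $\rho,\rho^*$ be the projective representations attached to $\theta,\theta^*$. By coprimality, $\rho(s)$ commutes with $\rho(D)$. Up to a scalar, $\rho(s)$ is the matrix of $s$ in $\hat\theta$. Let $E_\zeta$ be the eigenspaces of the latter matrix.

The action $f\mapsto\rho(x)f\rho^*(x)^{-1}$ on $\mathrm{Hom}_M(\theta^*,E_\zeta)$ is a projective representation of $D/M$, whose factor set is the ratio of the two twists. The dimensions $n_\zeta$ of these spaces satisfy $\sum_\zeta\zeta n_\zeta=\pm1$, so some $n_\zeta$ is prime to $p$. The ratio is therefore trivial on the Sylow subgroup $D/M$. ∎

## 3. Local functions

A *pair* $(Y,\lambda)$ consists of a twisted group and an ordinary linear character of $p'$-order. Fix a maximal ideal of $\overline{\mathbb Z}$ above $p$. For $Y\le C$, let $[Y,\lambda]$ be the $\overline{\mathbb F}_pC$-module induced from the reduction of $\lambda$.

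A function of the pairs in $C$ is *linear on $C$* if it satisfies every linear relation among the modules $[Y,\lambda]$ in the Green ring, where addition is direct sum. We use two standard facts.

**(L1)** For a $p$-subgroup $Q\le C$ and $t\in N_C(Q)$, the function
$$(Y,\lambda)\longmapsto\frac1{|Y|}\sum_{c\in C:\ (Q\langle t\rangle)^c\le Y}\lambda(t^c)$$
is linear. It is the Brauer character at $t$ of the Brauer quotient of $[Y,\lambda]$ at $Q$ (see [Br]).

**(L2)** Linear functions that agree whenever $Y$ has a normal Sylow $p$-subgroup are equal. Indeed, by Conlon's induction theorem [Be, §5.6], the trivial module of any group is a rational combination, in the Green ring, of permutation modules on the cosets of such subgroups. Tensor this relation with $\lambda$ and induce to $C$.

A *datum* is a function $g(Q,t)$ of a $p$-subgroup $Q$ of a twisted group and a $p'$-element $t$ normalizing it. We require that it depend only on the isomorphism type of the $Q$-graded algebra $\mathbb C_\alpha Q$ together with the automorphism induced by $t$. A *local function* is a function of the form
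$$F(Y,\lambda)=\frac1{|Y|}\sum_{Q\le Y}\ \sum_{t\in N_Y(Q)}\lambda(t)\,g(Q,t),\tag{3.1}$$
where $g$ is a datum and $Q$ runs over $p$-subgroups.

By (L1), $F$ is linear on every twisted group. It depends only on the $p$-part of the twist, since the $p'$-part is trivial on each $Q\langle t\rangle$.

Suppose $Y=P\rtimes T$, with $P$ a Sylow $p$-subgroup. For $t\in T$, the $p'$-elements of $Pt$ are the $P$-conjugates of $t$. Hence
$$F(P\rtimes T,\lambda)=\frac1{|T|}\sum_{t\in T}\lambda(t)\phi(P,t),\qquad \phi(P,t)=\frac1{|C_P(t)|}\sum_{Q\le P,\ Q^t=Q}g(Q,t).\tag{3.2}$$
By Möbius inversion, every datum $\phi$ arises from a unique $g$. So we may define a local function by specifying $\phi$. Put
$$\hat F(X)=\sum_{s/X}F(C_X(s),\omega_s).$$

**Lemma 3.1.** *Let $F$ be local and let $W\trianglelefteq X$ be a $p'$-group. Give $X/W$ the twist of $p$-power order that inflates to the $p$-part of the twist of $X$.*

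*(a) For $Y\le X$, we have $F(Y,\lambda)=F(YW/W,\lambda)$ if $\lambda$ is trivial on $Y\cap W$, and $F(Y,\lambda)=0$ otherwise.*

*(b) $\hat F(X)=\sum_{\theta\in\mathrm{Irr}(W)/X}\hat F(X[\theta])$.*

*Proof.* (a) The asserted value is linear on $X$, since it is $F$ applied to the $W$-coinvariants of $[Y,\lambda]$. If $Y=P\rtimes T$, then $Y\cap W$ acts trivially on $\mathbb C_\alpha P$, and (3.2) gives the assertion. Now use (L2).

(b) Let $a\in X/W$ be a $p'$-element. Reduce the isomorphism of Lemma 2.1(a) modulo the chosen maximal ideal, and apply $F$. By (a), the left side gives the sum of $F(C_X(s),\omega_s)$ over the classes above the class of $a$. By (2.2), the twist of $X[\theta]$ has the same $p$-part as the twist restricted from $X/W$. So the right side gives $\sum_\theta F(C_{X[\theta]}(a),\omega_a^\theta)$. Sum over the classes of $a$. ∎

We need four local functions.

**The function $\kappa$.** Let $\kappa(Y,\lambda)$ be the number of classes of $p$-elements $u\in Y$ such that $\omega_u$ and $\lambda$ are trivial on $C_Y(u)$. It equals $|Y|^{-1}\sum\omega_u(v)\lambda(t)$, summed over commuting triples $(u,v,t)$, so it is local. Note that $\kappa(C_X(s),\omega_s)$ counts the regular classes of $X$ whose $p'$-part is conjugate to $s$.

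Call $\eta\in\mathrm{Irr}(P)$ *$\lambda$-good* in $Y=P\rtimes T$ if $\lambda$ is trivial on its stabilizer. Apply Lemma 2.1(a) with $N=P$ and $a=1$, and compare the multiplicities of $\lambda^{-1}$. This shows that $\kappa(P\rtimes T,\lambda)$ is the number of orbits of $\lambda$-good characters.

**The function $\sigma$.** This is the local function with
$$\phi(P,t)=\sum_{\eta\in\mathrm{Irr}(P),\ \eta^t=\eta}d(\eta).$$
Thus $\sigma(P\rtimes T,\lambda)$ is the sum of $d(\eta)$ over the orbits of $\lambda$-good characters.

**The function $\varepsilon$.** Let $\psi(m)=m\prod_{r\mid m}(1+1/r)$, with $r$ prime, be Dedekind's function. Put
$$w(P,t)=\sum_\zeta\bigl(\psi(o(\zeta))-1\bigr).$$
Here $\zeta\in\overline{\mathbb F}_p^\times$ runs, with multiplicity, over the eigenvalues of $t$ on the factors of a $t$-invariant normal series of $P$ with elementary abelian factors. If $\zeta\neq1$, then $\psi(o(\zeta))-1\ge o(\zeta)\ge q$. Hence
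$$w(P,t)\ge q\,\ell_P(t).\tag{3.3}$$
Let $\varepsilon$ be the local function with $\phi=w$. It does not depend on the twist. Replacing $t$ by $t^{-1}$ in (3.1) shows that $\sigma$ and $\varepsilon$ are real valued.

**The function $\varepsilon^+$.** Put $\varepsilon^+(Y,\lambda)=\sum_{u/Y}\varepsilon(C_Y(u),\lambda)$. This is local, as one sees by expanding with (3.1) and grouping terms according to $(\langle u\rangle Q,t)$. We define
$$L(X)=\widehat{\varepsilon^+}(X)=\sum_{x/X}\varepsilon(C_X(x),\omega_{x_{p'}})=\sum_{u/X}\hat\varepsilon(C_X(u)).\tag{3.4}$$

**Lemma 3.2.** *If $N\trianglelefteq Y$ is a $p$-group, then*
$$\sigma(Y,\lambda)=\sum_{\theta\in\mathrm{Irr}(N)/Y}\bigl(d(\theta)\,\kappa(Y[\theta],\lambda)+\sigma(Y[\theta],\lambda)\bigr),\tag{3.5}$$
$$\varepsilon(Y,\lambda)=\varepsilon(Y/N,\lambda)+\frac1{|Y|}\sum_{y\in Y}\lambda(y)\,w(N,y_{p'}).\tag{3.6}$$

*Proof.* Fix a twisted group $C$ with $N\trianglelefteq C$, and regard each side as a function of the pair $(Y/N,\lambda)$ in $C/N$. The left sides are linear, by inflation of modules. The right side of (3.5) is linear by Mackey's formula: it is obtained by restricting $[Y/N,\lambda]$ to $C[\theta]$, applying $d(\theta)\kappa+\sigma$, and summing over $\theta\in\mathrm{Irr}(N)/C$. The last term of (3.6) is a combination of functions (L1) for $C/N$ with $Q$ cyclic.

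By (L2) we may assume $Y=P\rtimes T$. Then (3.6) follows from $w(P,t)=w(N,t)+w(P/N,t)$. For (3.5), Clifford theory matches the $Y$-orbits on $\mathrm{Irr}(P)$ with the $Y[\theta]$-orbits on $\mathrm{Irr}(P[\theta])$, for $\theta\in\mathrm{Irr}(N)/Y$. Corresponding stabilizers have the same image in $Y/P$, so $\lambda$-good orbits correspond. Defects add by (2.1). ∎

## 4. Proof of (A)

For a $p$-element $u\in Y$ and a Sylow $p$-subgroup $P$ of $Y$, put
$$m_Y(u)=|u^Y\cap P|,\qquad \tau_Y(u)=m_Y(u)/|u^Y|.$$
Factoring out a normal $p$-subgroup preserves $\tau_Y(u)$, which is the probability that a random conjugate of $u$ lies in $P$. Factoring out a normal $p'$-subgroup $W$ preserves $m_Y(u)$ and divides $|u^Y|$ by $|W:C_W(u)|$. So for $p$-solvable $Y$ we have $\tau_Y(u)=\prod_W|W:C_W(u)|^{-1}$, where $W$ runs over the $p'$-factors of a chief series. Intersecting the series with a subgroup gives
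$$\tau_H(u)\ge\tau_Y(u)\qquad(u\in H\le Y).\tag{4.1}$$

**Lemma 4.1.** *Let $Y$ be a twisted $p$-solvable group and $k=\kappa(Y,1)$. Then*
$$2\sigma(Y,1)\ge\sum_{u/Y\ \mathrm{regular}}\bigl(\log(k\,m_Y(u))+\nu|C_Y(u)|\bigr).$$

*Proof.* We use induction on $|Y|$, the trivial group being clear. Both sides are unchanged on factoring out $O_{p'}(Y)$ as in Lemma 3.1. So we may assume $N=O_p(Y)\ne1$. The summand on the right equals
$$\log\frac{k\,|Y|\,\tau_Y(u)}{|C_Y(u)|_{p'}}.$$

For $\theta\in\mathrm{Irr}(N)/Y$ put $k_\theta=\kappa(Y[\theta],1)$ and $c_\theta=|Y:I_\theta|\,\theta(1)^2/|N|$. Then $\sum c_\theta=1$ and $p^{2d(\theta)}|Y[\theta]|=|Y|/c_\theta$. Lemma 2.1(b) gives $\sum k_\theta=k$. By (3.5) and induction,
$$2\sigma(Y,1)\ge\sum_\theta k_\theta\log\frac{k_\theta}{c_\theta}+\sum_{(\theta,b)}\log\frac{|Y|\,\tau_{Y[\theta]}(b)}{|C_{Y[\theta]}(b)|_{p'}},$$
where $b$ runs over the regular classes of $p$-elements of $Y[\theta]$.

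The first sum is at least $k\log k$, by convexity of $z\log z$. In the second, $\tau_{Y[\theta]}(b)\ge\tau_{Y/N}(b)$ by (4.1). Finally, Lemma 2.1(b) gives
$$\prod_{(\theta,b)}\tau_{Y/N}(b)=\prod_u\tau_Y(u),\qquad \prod_{(\theta,b)}|C_{Y[\theta]}(b)|_{p'}=\prod_u|C_Y(u)|_{p'},$$
where $u$ runs over the regular classes of $p$-elements of $Y$. The result follows. ∎

For the rest of this section groups are untwisted. Write $H$ for entropy and $D(\mu\|\pi)=\sum\mu\log(\mu/\pi)$ for relative entropy. We use three standard facts [CT, Chapter 2]: $D$ is strictly convex in $\mu$; pushing forward both measures does not increase $D$; and conditioning does not increase entropy.

Consider two probability measures on the classes of $p$-elements of $Y$. Let $\mu_Y$ be the law of the class of $y_p$, for uniform $y\in Y$. Let $\pi_Y$ be the law of the class of a uniform element of a Sylow $p$-subgroup. Put
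$$\Lambda(Y)=D(\mu_Y\|\pi_Y).$$

**Lemma 4.2.** *If $Y$ is any finite group with $k$ classes of $p$-elements, then*
$$\sum_{u/Y}\log(k\,m_Y(u))\ge\sum_{u/Y}\bigl(\nu|C_Y(u)|-\Lambda(C_Y(u))\bigr).$$
*If equality holds, every $p$-element centralizes a Sylow $p$-subgroup.*

*Proof.* Let $\mu_u,\pi_u$ be the images of $\mu_{C_Y(u)},\pi_{C_Y(u)}$ on the classes of $Y$. Let $K$ be a class of $p$-elements. Counting commuting triples and interchanging $u$ and $v$ gives
$$\sum_{u/Y}\mu_u(K)=\frac{\#\{(u,v,t):v\in K\}}{|Y|}=\frac{\#\{(u,v,t):u\in K\}}{|Y|}=1.$$
So the average of the $\mu_u$ is the uniform measure $\mathcal U$.

Put $i_u=|Y:C_Y(u)|_p$. A Sylow subgroup of $C_Y(u)$ lies with index $i_u$ in one of $Y$, so $\pi_u\le i_u\pi_Y$. Hence
$$kD(\mathcal U\|\pi_Y)\le\sum_{u/Y}D(\mu_u\|\pi_Y)\le\sum_{u/Y}\bigl(D(\mu_u\|\pi_u)+\log i_u\bigr)\le\sum_{u/Y}\bigl(\Lambda(C_Y(u))+\log i_u\bigr).$$
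The left side equals $k\,\nu|Y|-\sum_{u/Y}\log(k\,m_Y(u))$, which proves the inequality.

Equality in the first step forces every $\mu_u$ to be $\mathcal U$, which has full support. Equality in the second then forces $\pi_u=i_u\pi_Y$, so $i_u=1$. ∎

**Lemma 4.3.** *If $Y$ is $p$-solvable, then $\Lambda(Y)\le\varepsilon(Y,1)/q$.*

*Proof.* Both sides vanish for $Y=1$ and are unchanged on factoring out a normal $p'$-subgroup. By induction, (3.3) and (3.6), it suffices to prove, for a normal $p$-subgroup $N$, that
$$\Lambda(Y)\le\Lambda(Y/N)+\frac1{|Y|}\sum_{y\in Y}\ell_N(y_{p'}).\tag{4.2}$$

Fix a Sylow $p$-subgroup $P$. Choose $y\in Y$ uniformly, and then choose $g\in Y$ uniformly subject to $y_p^g\in P$. Put $v=y_p^g$ and $t=y_{p'}^g$. Given its class, $v$ is uniform on the intersection of that class with $P$. Therefore $\Lambda(Y)=\log|P|-H(v)$. The variable $vN$ arises from the same construction in $Y/N$, so $\Lambda(Y/N)=\log|P/N|-H(vN)$.

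Each commuting pair $(v,t)$ with $v\in P$ occurs with probability $1/(|Y|\tau_Y(v))$. This depends only on $vN$. Given $vN$ and $t$, the variable $v$ is therefore uniform on a coset of $C_N(t)$. Thus
$$H(v)\ge H(vN)+H(v\mid vN,t)=H(vN)+\mathbb E\log|C_N(t)|,$$
which is (4.2). ∎

For $p$-solvable $Y$, the three lemmas give
$$2\sigma(Y,1)\ge\sum_{u/Y}\Bigl(2\nu|C_Y(u)|-\frac1q\,\varepsilon(C_Y(u),1)\Bigr).$$
Take $Y=C_G(s)$ and sum over the $p'$-classes of $G$. By (3.4), this is (A).

## 5. Proof of (B) and of Theorem A

For a twisted group $X$ put
$$\Delta(X)=\sum_{\chi\in\mathrm{Irr}(X)}d(\chi)-\hat\sigma(X).$$
If $W\trianglelefteq X$ is a $p'$-group, then (2.1) and Lemma 3.1(b) give
$$\Delta(X)=\sum_{\theta\in\mathrm{Irr}(W)/X}\Delta(X[\theta]),\qquad L(X)=\sum_{\theta\in\mathrm{Irr}(W)/X}L(X[\theta]).\tag{5.1}$$

**Lemma 5.1.** *If $X$ is a twisted $p$-solvable group and $N\trianglelefteq X$ is a $p$-group, then*
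$$2\Delta(X)\ge\sum_{x/X\ \mathrm{regular}}\ell_N(x_{p'}).$$

*Proof.* Let $(\theta,s)$ run over the $X$-orbits of pairs in which $s$ fixes $\theta\in\mathrm{Irr}(N)$. Let
$$n(\theta,s)=\kappa\bigl(C_{X[\theta]}(sN),\omega_{sN}^\theta\bigr)$$
be the number of regular classes of $X[\theta]$ with $p'$-part conjugate to $sN$. By (2.1),
$$\sum_\chi d(\chi)=\sum_{\theta/X}\ \sum_{\xi\in\mathrm{Irr}(X[\theta])}d(\xi)+\sum_{(\theta,s)}n(\theta,s)\,d(\theta).$$
Apply (3.5) to $C_N(s)\trianglelefteq C_X(s)$ with $\lambda=\omega_s$. Since $\kappa$ and $\sigma$ depend only on the $p$-part of the twist, Lemma 2.3(a) gives
$$\hat\sigma(X)=\sum_{\theta/X}\hat\sigma(X[\theta])+\sum_{(\theta,s)}n(\theta,s)\,d(\theta^*).$$
Subtract, and use Lemma 2.3(b) and Lemma 2.1(b):
$$\Delta(X)\ge\sum_{\theta/X}\Delta(X[\theta])+\frac12\sum_{x/X\ \mathrm{regular}}\ell_N(x_{p'}).\tag{5.2}$$
By (5.1), (5.2) and induction on the order, $\Delta\ge0$ for all twisted $p$-solvable groups. Now (5.2) gives the lemma. ∎

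The next lemma explains the choice of weights in $w$.

**Lemma 5.2.** *If $Y$ is a twisted $p$-solvable group, then*
$$\hat\varepsilon(Y)\le\sum_{s/Y\ \mathrm{regular}}\ell_Y(s).$$

*Proof.* We use induction on $|Y|$. If $W=O_{p'}(Y)\neq1$, the claim follows from Lemma 3.1(b), Lemma 2.1(b) and $\ell_{Y[\theta]}\le\ell_{Y/W}$.

Now suppose $N=O_p(Y)\ne1$. Both sides depend only on the $p'$-part of the twist, so we may assume the twist is inflated from $Y/N$. By (3.6), on passing from $Y/N$ to $Y$ the two sides increase by
$$\frac1{|Y|}\sum_{(s,t,v)}\omega_s(t)\,w(C_N(s),t)\qquad\text{and}\qquad\frac1{|Y|}\sum_{(s,t,v)}\omega_s(t)\,\ell_N(s),$$
respectively, where the sums are over commuting triples in $Y$. We show that these are equal.

Put $n=|Y|_{p'}$ and fix $v$. The pairs $(s,t)$ are the homomorphisms $(\mathbb Z/n)^2\to C_Y(v)$. The group $\mathrm{SL}_2(\mathbb Z/n)$ acts on them and preserves $\omega_s(t)$.

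Take a characteristic series of $N$ with elementary abelian factors. Over $\overline{\mathbb F}_p$, these factors decompose into characters $\gamma$ of $(\mathbb Z/n)^2$. Let $\gamma$ have order $m$.

* If $\gamma(1,0)=1$, it contributes $\psi(m)-1$ to $w(C_N(s),t)$ and $0$ to $\ell_N(s)$.
* Otherwise it contributes $0$ and $1$, respectively.

The group $\mathrm{SL}_2(\mathbb Z/n)$ is transitive on the $\varphi(m)\psi(m)$ characters of order $m$, where $\varphi$ is Euler's function. Exactly $\varphi(m)$ of them are trivial on $(1,0)$. Both contributions therefore average to $1-1/\psi(m)$. So the two sums agree on every orbit. ∎

**Proposition 5.3.** *If $X$ is a $p$-solvable group with a twist of $p'$-order, then $L(X)\le2q\,\Delta(X)$.*

*Proof.* If $W=O_{p'}(X)\ne1$, each $X[\theta]$ with $\theta\in\mathrm{Irr}(W)$ has a twist of $p'$-order by (2.2). We conclude by (5.1) and induction.

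Suppose $O_{p'}(X)=1$ and put $N=O_p(X)$. Every $\omega_u$ is trivial, so $s$ is regular in $C_X(u)$ exactly when $su$ is regular in $X$. Apply (3.4), Lemma 5.2 with $\ell_{C_X(u)}\le\ell_X$, Proposition C and Lemma 5.1 in turn:
$$L(X)\le\sum_{x/X\ \mathrm{regular}}\ell_X(x_{p'})\le q\sum_{x/X\ \mathrm{regular}}\ell_N(x_{p'})\le2q\,\Delta(X).\tag{5.3}$$
∎

**Proof of Theorem A.** Proposition 5.3 for the trivial twist is (B). Together with (A), it gives $\nu(h(G))\ge0$.

Suppose $\nu(h(G))=0$. Then (A) and (B) are equalities. By (5.1), equality holds throughout (5.3) for the untwisted group $X=G/O_{p'}(G)$. Thus $\ell_X(s)=q\,\ell_N(s)$ for all $p'$-elements $s\in X$, where $N=O_p(X)$.

If $s\in O_{p,p'}(X)$, then also $\ell_X(s)=\ell_N(s)$. Hence $\ell_N(s)=0$, and $s=1$ because $C_X(N)\le N$. So $O_{p,p'}(X)=N$, and $X$ is a $p$-group. Equality in Lemma 4.2 for $Y=G$ now shows that $X$ is abelian. Therefore $p\nmid|G'|$.

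Conversely, suppose $p\nmid|G'|$, and put $W=O_{p'}(G)$. For $\theta\in\mathrm{Irr}(W)$, the group $G[\theta]$ is an abelian $p$-group, and its twist is trivial by (2.2). By (2.1) and Lemma 2.1(b), both $\sum_\chi d(\chi)$ and $\sum_{x/G}\nu|C_G(x)|$ equal $\sum_{\theta/G}|G[\theta]|\cdot\nu|G[\theta]|$. So $\nu(h(G))=0$. ∎

## 6. Proof of Proposition C

In Proposition C, the group $X/N$ acts faithfully on $N/\Phi(N)$ by the Hall–Higman lemma [Go, Theorem 6.3.4], and $O_p(X/N)=1$. It therefore suffices to prove part (ii) below. Part (i) is a weak form of known bounds (compare [Wi]), which we carry through the induction.

**Proposition 6.1.** *Let $V$ have dimension $d\ge1$ over $\overline{\mathbb F}_p$, and let $X\le\mathrm{GL}(V)$ be finite and $p$-solvable with $O_p(X)=1$. Put $c=q-1$. Then*

*(i) $\nu|X|\le c(d-1)$;*

*(ii) $\ell_X(s)\le c\cdot\mathrm{rk}(s-1)$ for every $p'$-element $s\in X$.*

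*Proof.* We use induction on $d$, and then on $|X|$. The case $d=1$ is trivial. Recall that an irreducible linear group in characteristic $p$ has $O_p=1$.

The group $X$ embeds in the product of its images on the composition factors of $V$, and $\mathrm{rk}(s-1)$ is additive over these factors. So we may assume that $V$ is irreducible.

**Step 1: imprimitive groups.** Suppose $X$ permutes the summands of $V=V_1\oplus\dots\oplus V_n$, with $n\ge2$. We may assume that the induced permutation group $S$ is primitive. The stabilizer of $V_i$ induces an irreducible group $X_i$ of degree $d_1=d/n$. Then
$$\nu|X|\le nc(d_1-1)+n-1\le c(d-1).$$

A cycle of $s$ of length $l$ through $V_i$ contributes $(l-1)\nu|X_i|+\ell_{X_i}(s^l)$ to $\ell_{\prod X_i}(s)$. It contributes $(l-1)d_1+\mathrm{rk}((s^l-1)|_{V_i})$ to $\mathrm{rk}(s-1)$. Let $j$ be the sum of $l-1$ over all cycles. By induction, it remains to show $\ell_S(s)\le cj$.

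If $O_p(S)=1$, apply induction to the permutation module modulo constants. This module is faithful of dimension $n-1<d$, and $s-1$ has rank at most $j$ on it.

Otherwise $S=A\rtimes S_0$ is affine, with $n=|A|=p^a$ and $S_0\le\mathrm{GL}_a(p)$ irreducible. By coprimality we may assume that the image of $s$ lies in $S_0$. Put $\delta=\dim[A,s]$. If $a=1$ or $n=4$, then directly $\ell_S(s)=\delta\le j$. In all other cases, induction for $S_0$ gives
$$\ell_S(s)\le q\delta\le c\,(1-1/q)(p^a-p^{a-\delta})\le cj.$$
The middle inequality holds for $p$ odd and $a\ge2$, and for $p=2$ and $a\geq 3$. The last holds because $s$ moves $p^a-p^{a-\delta}$ points, in cycles of length at least $q$.

**Step 2: tensor products.** Now let $X$ be primitive. Let $Z=Z(X)$, and let $M/Z$ be a minimal normal subgroup of $X/Z$. Since $O_p(X)=1$, the group $M$ is a $p'$-group. The module $V_M$ is homogeneous.

If $V_M$ is reducible, Clifford theory gives $V=V_1\otimes V_2$, where the $V_i$ are irreducible projective representations of $X$ of dimensions $d_i\ge2$. Write $s=s_1\otimes s_2$, and put $r_i=\min_\zeta\mathrm{rk}(s_i-\zeta)$. Apply induction to finite preimages in $\mathrm{GL}(V_i)$ of the projective images of $X$, with suitable scalars adjoined. This gives $\nu|X|\le c(d_1+d_2-2)\le c(d-1)$ and
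$$\ell_X(s)\le c(r_1+r_2)\le c\max(d_2r_1,d_1r_2)\le c\cdot\mathrm{rk}(s-1).$$

So we may assume that $M$ is irreducible. We will use the inequality $\mathrm{rk}([s,g]-1)\le2\,\mathrm{rk}(s-1)$.

**Step 3: $M/Z=T^n$ with $T$ nonabelian simple.** Here $p$ is odd by the Feit–Thompson theorem. The space $V$ is a tensor product of $n$ spaces of dimension $d_1\geq 2$. The group $X/Z$ embeds in $X_1\wr S_n$, where $T\le X_1\le\mathrm{Aut}(T)$ and $X_1\le\mathrm{PGL}_{d_1}(\overline{\mathbb F}_p)$.

Since $p\nmid|T|$, the classification shows that $\mathrm{Aut}(T)$ has a normal $p$-complement and a cyclic Sylow $p$-subgroup. If nontrivial, the latter consists of field automorphisms [GLS, Theorems 2.5.12 and 7.1.2].

Put $a=\nu|X_1|$. A unipotent element of order $p^a$ requires $d_1>p^{a-1}$, so $2a\le d_1$. If $d_1=2$, then $T=A_5$ and $a=0$. Now $\nu|X|\le na+n-1\le nd_1-1\le d-1$.

If $s$ normalizes every factor $T$, then $\ell_X(s)=0$. Otherwise $n\ge2$. Take a noncentral element $g$ of a component moved by $s$. The commutator $[s,g]$ preserves the tensor factors and is nonscalar on one of them, so $\mathrm{rk}([s,g]-1)\ge d_1^{n-1}$. The cycle formula of Step 1 and the bounds on $a$ give
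$$\ell_X(s)\le a(n-1)+\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\le\frac{d_1^{n-1}}2\le\mathrm{rk}(s-1).$$

**Step 4: $U=M/Z$ is abelian.** Commutation makes $U$ a symplectic space of order $r^{2n}$, for a prime $r\ne p$, and $d=r^n$. The group $\bar X=X/M$ is an irreducible subgroup of $\mathrm{Sp}_{2n}(r)$, and $\ell_X=\ell_{\bar X}$.

If $s\in M$, then $\ell_X(s)=0$. Otherwise some $[s,g]$ lies in $M\setminus Z$, and its eigenspaces have dimension $d/r$. Hence
$$\mathrm{rk}(s-1)\ge b:=\tfrac12(r-1)r^{n-1}.$$

If $p=2$, then
$$\nu|\mathrm{Sp}_{2n}(r)|=n\,\nu(r^2-1)+\nu(n!)\le nr+n-1\le2b+1.$$
This gives (i). It also gives (ii), because the central factor $\{\pm1\}$ contributes nothing to $\ell$.

If $p$ is odd, let $e$ be the order of $r^2$ modulo $p$, and put $m=\lfloor n/e\rfloor$. The $p$-part of $r^{2e}-1$ is at most $r^e+1$, so
$$\nu|\mathrm{Sp}_{2n}(r)|=m\,\nu(r^{2e}-1)+\nu(m!)\le n\log(r+1)+\frac{n-1}2.$$
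This is at most $b$ when $r$ is odd, since then $\log(r+1)\le(r-1)/2$. It is also at most $b$ when $r=2$ and $n\ge5$. For $r=2$ and $n=1,2,3,4$, the group orders are
$$2\cdot3,\qquad 2^4\cdot3^2\cdot5,\qquad 2^9\cdot3^4\cdot5\cdot7,\qquad 2^{16}\cdot3^5\cdot5^2\cdot7\cdot17.$$
These give (i) in all cases, and (ii) unless $p=3$ and $n\in\{2,3,4\}$.

**Step 5: $p=3$, $r=2$ and $n\in\{2,3,4\}$.** Suppose (ii) fails. Then $\mathrm{rk}(s-1)\le1,3,4$, respectively, so $s$ fixes a subspace of dimension at least $5d/8$. Passing to the normal closure of $s$ preserves $\ell$. By induction, therefore, $X$ is generated by the conjugates of $s$.

Let $\beta$ be the Brauer character of $V$, and put $\delta(g)=\dim[U,g]$. The space $\mathrm{End}(V)$ has a basis indexed by $U$. Computing in this basis, $|\beta(g)|^2$ is the sum of a linear character over $C_U(g)$. So $|\beta(g)|$ is $0$ or $2^{-\delta(g)/2}d$.

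Let $1\ne g\in\langle s\rangle$. Its fixed space has dimension at least $5d/8$. Hence $g$ is nonscalar and $\beta(g)\ne0$, which gives $\delta(g)>0$.

* If $g$ is an involution, $\beta(g)$ is an integer, so $\delta(g)$ is even.
* If $g$ has prime order at least $5$, then $\delta(g)\ge2$. Its fixed space has dimension at most $3d/5$, a contradiction.
* If $g$ has order $4$, then $\delta(g)>\delta(g^2)\ge2$. Its fixed space has dimension at most $(1+2^{-1}+2^{-1/2})d/4<5d/8$, a contradiction.

Thus $s$ is an involution, $\delta(s)\le n$, and $\mathrm{rk}(s-1)=\frac d2(1-2^{-\delta(s)/2})$. Our rank bounds force $\delta(s)=2$ and $\mathrm{rk}(s-1)=2^{n-2}$. We reach a contradiction by proving $\ell_{\bar X}(s)\le2^{n-2}$.

Suppose $\bar X$ is imprimitive on $U$. The blocks have dimension at least $2$, by irreducibility over $\mathbb F_2$. The element $s$ moves some block, because its conjugates generate $\bar X$. Since $\delta(s)=2$, the blocks have dimension $2$, and $s$ interchanges two of them and centralizes the rest. So $\bar X\le S_3\wr S_n$, and $\ell_{\bar X}(s)\le1+\nu(n!)\le2^{n-2}$.

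Suppose $\bar X$ is primitive on $U$. Then its abelian normal subgroups are cyclic. It is also solvable: the nonabelian simple $3'$-groups are the Suzuki groups, and their orders do not divide $|\mathrm{Sp}_8(2)|$.

If $n=2$, then $\bar X\le S_6$. A solvable subgroup of $S_6$ of order divisible by $9$ lies in $S_3\wr S_2$, and so has a normal subgroup $C_3\times C_3$. Hence $\ell_{\bar X}(s)\le\nu|\bar X|\le1$.

If $n=3$ or $4$, let $A$ be a minimal normal subgroup of $\bar X$. It has odd prime order and spans a field $\mathbb F_{2^e}\subseteq\mathrm{End}(U)$, with $e\ge2$. If $s$ inverted $A$, a generator of $A$ would be a product of two conjugates of $s$, giving $2n\le2\delta(s)=4$. So $s$ and its conjugates centralize $A$, and $\bar X\le\mathrm{GL}_{2n/e}(2^e)$.

The centre and the determinant contribute nothing to $\ell$, so $\ell_{\bar X}(s)\le\nu|\mathrm{PSL}_{2n/e}(2^e)|$. For $n=3$, the nontrivial possibilities are $\mathrm{PSL}_3(4)$ and $\mathrm{PSL}_2(8)$, both with valuation $2$. For $n=4$, they are $\mathrm{PSL}_4(4)$ and $\mathrm{PSL}_2(16)$, with valuations $4$ and $1$. In every case $\ell_{\bar X}(s)\le2^{n-2}$. ∎

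This proves Proposition C and completes the proof of Theorem A. Corollary B follows by applying Theorem A at each prime $p$ for which $G$ is $p$-solvable.

## References

[Ab] T. Abe, *Harada's conjecture II and Gramian determinants*, arXiv:2408.16242.

[Be] D. J. Benson, *Representations and Cohomology I*, Cambridge University Press, 1991.

[Br] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985), 401–408.

[CP] *Commuting pairs and Harada numbers of finite nilpotent groups*, preprint, arXiv:2612.10552 (2026).

[CT] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[Ha] K. Harada, *Revisiting character theory of finite groups*, Bull. Inst. Math. Acad. Sin. (N.S.) 13 (2018), 383–395.

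[Hi] A. Hida, *Harada's conjecture on character degrees and class sizes: symmetric and alternating groups*, RIMS Kôkyûroku 2086 (2018), 144–153.

[HS] A. Hida and M. Sugimoto, *The character degree product and the conjugacy length product for finite general linear groups*, arXiv:2501.03527.

[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[Ki] M. Kiyota, *Harada conjecture II and its block refinement*, RIMS Kôkyûroku 2061 (2018), 56–60.

[Na] G. Navarro, *Problems on characters: solvable groups*, Publ. Mat. 67 (2023), 173–198.

[Su] M. Sugimoto, *Harada's conjecture II for the finite general linear groups and unitary groups*, arXiv:2304.10708.

[Wi] D. L. Winter, *$p$-solvable linear groups of finite order*, Trans. Amer. Math. Soc. 157 (1971), 155–160.
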